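\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=2.7em,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\htop}{ht}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
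\newcommand{\q}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}

\title[Unique Factorization of Power Series Rings]{Unique Factorization of Power Series Rings over Noetherian UFDs of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Noetherian unique factorization domain containing $\mathbb Q$, of any dimension and not necessarily excellent. We prove that $R[[t]]$ is a unique factorization domain if and only if $R$ satisfies $(S_3)$ and has rational singularities in codimension two. More generally, we determine when $\Cl(R)\to\Cl(R[[t]])$ is bijective for every normal Noetherian domain $R$ in which $2$ is invertible. For such rings this property passes to localizations, which answers a question of Danilov and Lipman. In characteristic two the answer is negative: we construct a three-dimensional local UFD $R$ and a prime $\p$ such that $R[[t]]$ is a UFD and $R_\p[[t]]$ is not. The criterion extends Paran's theorem in dimension at most three and corrects its condition at height two.
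\end{abstract}

\maketitle

\section{Introduction}

For which Noetherian UFDs $R$ is $R[[t]]$ again a UFD? Krull doubted that this always holds \cite{Krull}, and Samuel found the first examples in which it fails \cite{Samuel}. Danilov studied the question for all normal Noetherian domains. Such a ring $R$ has \emph{discrete divisor class group} (DCG) if
\[
\Cl(R)\longrightarrow\Cl(R[[t]])
\]
is bijective. Thus a UFD $R$ has DCG exactly when $R[[t]]$ is a UFD. Danilov characterized DCG among excellent $\mathbb Q$-algebras \cite{Danilov}. Lipman proved, without excellence, that $R$ has DCG if all its localizations of depth two do \cite{Lipman1979}. Whether DCG passes from $R$ to its localizations was asked by Danilov and recorded as open in \cite[footnote~2]{Lipman1979}. The difficulty is that $R_\p[[t]]$ is much larger than the corresponding localization of $R[[t]]$.

Paran recently treated nonexcellent $\mathbb Q$-UFDs of dimension at most three \cite{Paran}. He showed that a \emph{maximal} ideal of height at least three and depth two prevents $R[[t]]$ from being a UFD. Nonmaximal primes of this kind first occur in dimension four, and they were left open.

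Here we remove the bound on the dimension. Call a two-dimensional normal local domain $A$ \emph{rational} if its completion $\widehat A$ is normal and $H^1(X,\cO_X)=0$ for a resolution of singularities $X\to\Spec\widehat A$.

\begin{theorem}[Main criterion]\label{thm:main}
Let $R$ be a normal Noetherian domain containing $\mathbb Q$. Then $R$ has DCG if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R_\p$ is rational for every prime $\p$ of height two;
\item $\depth R_\p\geq3$ for every prime $\p$ of height at least three.
\end{enumerate}
In particular, if $R$ is a UFD, then $R[[t]]$ is a UFD if and only if \textup{(i)} and \textup{(ii)} hold.
\end{theorem}

Condition (i) is stronger than the height-two condition of \cite[Theorem~1.1]{Paran}, which asks only that $\overline{q^2}\subseteq q$ for all parameter ideals $q$ of $R_\p$. That containment does not force the completion to be normal, and by itself it is not sufficient. Example~\ref{ex:node} gives a two-dimensional local $\mathbb Q$-UFD $A$ which satisfies it although $A[[t]]$ is not a UFD.

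Theorem~\ref{thm:main} is a special case of a result with no assumption on the characteristic. Let $A$ be a local ring with punctured spectrum $U$. We say that $A$ satisfies $(\mathrm W)$ if its residue characteristic is a prime $\ell$ and, for some $N\geq1$, the first-coordinate map
\[
H^1(U,W_N\cO_U)\longrightarrow H^1(U,\cO_U)
\]
is zero. Here $W_N$ denotes $\ell$-typical Witt vectors of length $N$.

\begin{theorem}[Criterion in arbitrary characteristic]\label{thm:general}
Let $R$ be a normal Noetherian domain. Consider the conditions
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R_\p$ is rational for every prime $\p$ of height two;
\item $R_\p$ satisfies $(\mathrm W)$ whenever $\htop\p\geq3$ and $\depth R_\p=2$.
\end{enumerate}
If \textup{(i)} and \textup{(ii)} hold, then $R$ has DCG. Conversely, if $R$ has DCG, then \textup{(ii)} holds, and $R_\p$ is rational for every height-two prime $\p$ such that $2\notin\p$ or $\widehat{R_\p}$ is normal.

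In particular, if $2$ is a unit of $R$, or if $R$ is excellent, then DCG is equivalent to \textup{(i)} and \textup{(ii)}.
\end{theorem}

\begin{corollary}[Localization of DCG]\label{cor:localization}
Let $R$ be a normal Noetherian domain with DCG. Suppose that $\widehat{R_\p}$ is normal for every height-two prime $\p$ containing $2$, as is the case when $2$ is a unit. Then every localization of $R$ has DCG.
\end{corollary}
\begin{proof}
The ring $R$ satisfies both conditions of Theorem~\ref{thm:general}. They depend only on the local rings of $R$, so they hold in every localization.
\end{proof}

The restriction at $2$ cannot be removed.

\begin{theorem}[Failure of localization]\label{thm:counter}
There are a three-dimensional Cohen--Macaulay local UFD $R$ of characteristic two and a prime $\p$ of height two such that $R[[t]]$ is a UFD and $R_\p[[t]]$ is not.
\end{theorem}

Theorem~\ref{thm:general} therefore leaves one case undecided, namely a height-two prime containing $2$ at which the completion is not normal. No criterion that tests each local ring separately can cover this case: every local ring of the ring $R_\p$ in Theorem~\ref{thm:counter} is also a local ring of $R$.

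The main task is to transfer a divisor class from $R_\p[[t]]$ to $R[[t]]$. We describe the class by matrices, and arrange that the denominator of the coefficient of $t^i$ divides $s^{i+1}$ for one element $s\notin\p$. The substitution $t\mapsto st$ then clears all denominators. If the class is invertible away from $V(\p)$, such matrices come from the approximation theorems of Artin and Elkik. Otherwise $\widehat{R_\p}$ fails to be normal along a curve, which need not be defined over $R_\p$. In that case we use an explicit family of modules attached to the curve. We show that it accounts for all first-order deformations up to $t$-torsion, and deduce the bound on denominators. This computation fails only for an inseparable quadratic extension, which is the source of Theorem~\ref{thm:counter}.

All rings are commutative, and a finite module is a finitely generated one. We write $M^{**}$ for the double dual, $\overline I$ for the integral closure of an ideal, and $X_n=X\times\Spec\mathbb Z[t]/(t^n)$ for a scheme $X$.

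Section~\ref{sec:deformations} expresses DCG in terms of deformations of ideals. Section~\ref{sec:denominators} gives the two methods for bounding denominators, and Section~\ref{sec:curves} studies curves in the completion. Section~\ref{sec:criterion} proves Theorems~\ref{thm:main} and~\ref{thm:general} and compares them with earlier work. Section~\ref{sec:two} proves Theorem~\ref{thm:counter}.

\section{Deformations and divisor classes}\label{sec:deformations}

The material in this section is a variant of the reductions in \cite{Danilov,Lipman1979}. For any scheme $X$ we have $\cO_{X_n}^\times=\cO_X^\times\times(1+t\cO_X[t]/t^n)$. Hence the kernel of $\Pic X_2\to\Pic X$ is $H^1(X,\cO_X)$, and if this group vanishes, every line bundle on $X_n$ is pulled back from $X$.

Let $(A,\m)$ be a Noetherian local ring of depth at least two, with punctured spectrum $U$. Then $\Gamma(U_n,\cO)=A[t]/t^n$ and $H^1(U,\cO_U)=H^2_\m(A)$. A \emph{formal line bundle} on $U$ is an element $(L_n)$ of $\varprojlim\Pic U_n$ with $L_1$ trivial.

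A \emph{deformation} over $A$ is a finite $A[[t]]$-module $M$ on which $t$ is injective and such that $M/tM$ is isomorphic to an ideal of finite colength in $A$. By Nakayama's lemma, $M$ is free of rank one at the points of $U\subset V(t)$. So the modules $M/t^nM$ define a formal line bundle $(L_n(M))$. We call $M$ \emph{essential} if some $L_n(M)$ is nontrivial, and we call $A$ \emph{obstructed} if it has an essential deformation. A line bundle on $U_n$ is trivial exactly when its module of sections is free of rank one. By faithful flatness, $M$ is therefore essential if and only if $M\otimes\widehat A[[t]]$ is. If $\depth A\geq3$, then $H^1(U,\cO_U)=0$ and $A$ is not obstructed.

\begin{lemma}[Reflexive hulls]\label{lem:hull}
Let $M$ be a deformation over $A$. Then $M$ is invertible outside a closed set of dimension at most one, and $M^{**}$ is a deformation with the same formal line bundle. Moreover, $M$ is essential if and only if $M^{**}$ is not free.
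\end{lemma}
\begin{proof}
Put $B=A[[t]]$. A closed set $Z\subset\Spec B$ that meets $V(t)$ only in the closed point has dimension at most one. Since $\depth B\geq3$, we have $\depth B_P\geq2$ for $P\in Z$. Hence every dual module equals its module of sections outside $Z$. The locus where $M$ is not invertible is such a set.

The module $M^{**}$ has depth at least two and $t$ is injective on it. Thus $M^{**}/tM^{**}$ embeds in $\Gamma(U,L_1(M))\simeq A$ with cokernel of finite length, which gives the second assertion.

If $M^{**}$ is free, every $L_n(M)$ is trivial. Conversely, suppose they are all trivial. Units of $A[t]/t^n$ lift, so we can choose compatible trivializations. They define a map $M^{**}\to\varprojlim\Gamma(U_n,\cO)=B$ which is bijective at the points of $U$. It is then bijective outside a set $Z$ as above, and hence bijective.
\end{proof}

Let $R$ be a normal Noetherian domain and $\p$ a prime of height at least two. We say that $\p$ is \emph{obstructed in $R$} if there is a finite $R[[t]]$-module $M$ such that $M\otimes R_\p[[t]]$ is an essential deformation over $R_\p$. This implies that $R_\p$ is obstructed. The converse is the subject of the next two sections.

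\begin{proposition}[Detecting DCG]\label{prop:detect}
A normal Noetherian domain $R$ has DCG if and only if no prime is obstructed in $R$.
\end{proposition}
\begin{proof}
The ring $R[[t]]$ is a normal domain, and $R[[t]]\to R_\p[[t]]$ is flat, being a localization followed by a completion. Reduction modulo $t$ shows that $\Cl(R)\to\Cl(R[[t]])$ is injective.

Suppose that $R$ has DCG and that $M\otimes R_\p[[t]]$ is a deformation. Then $M$ has rank one, so $M^{**}\simeq I\otimes_RR[[t]]$ for a divisorial ideal $I$. Each $L_n$ is therefore pulled back from $L_1$ and is trivial.

Conversely, suppose no prime is obstructed, and let $M$ be a reflexive $R[[t]]$-module of rank one. For $0\neq a\in R$, the sequence $t,a$ is regular on $M$ whenever $a$ is a nonunit, so $M/tM$ is torsion-free of rank one. Put $I=(M/tM)^{**}$ and $M'=\Hom(I\otimes_RR[[t]],M)$. The ring $R[[t]]$ is regular at $(\q,t)$ when $\htop\q\leq1$, so all these modules are free there. It follows that $M'/tM'$ is isomorphic to an ideal $J$ contained in no prime of height one. If $\p$ were a minimal prime of $J$, then $M'\otimes R_\p[[t]]$ would be a reflexive deformation. It would not be free, because $J_\p$ is not principal. By Lemma~\ref{lem:hull}, $\p$ would be obstructed in $R$. Hence $J=R$, the module $M'$ is free, and $M\simeq I\otimes_RR[[t]]$.
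\end{proof}

The following form of algebraization will be applied to $U$ and to resolutions.

\begin{lemma}[Algebraization]\label{lem:algebraize}
Let $X$ be an $A$-scheme containing $U$ as an open subscheme. Suppose that $\Gamma(X,\cO_X)=A$ and that $H^1(X,\cO_X)$ has finite length. If $(\cL_n)\in\varprojlim\Pic X_n$ and $\cL_1$ is trivial, then there is a deformation $M$ over $A$ with $L_n(M)\simeq\cL_n|_{U_n}$ for all $n$.
\end{lemma}
\begin{proof}
Choose transition isomorphisms, put $M_n=\Gamma(X_n,\cL_n)$, and let $J_n$ be the image of $M_n$ in $M_1=A$. The submodules $t^iM_{n-i}$ filter $M_n$ with quotients $J_{n-i}$, for $0\leq i<n$. For $n'>n$, the map $M_{n'}\to M_n$ induces the inclusions $J_{n'-i}\subseteq J_{n-i}$. Its cokernel thus has length
\[
\sum_{i<n}\operatorname{length}(J_{n-i}/J_{n'-i}).
\]
For $n'=n+1$ this sum is the length of $A/J_{n+1}$, and the cokernel embeds in $H^1(X,\cO_X)$. So the ideals $J_n$ stabilize at an ideal $J$ of finite colength. The same formula then shows that $(M_n)$ satisfies the Mittag-Leffler condition. Hence $M=\varprojlim M_n$ maps onto $J$ with kernel $tM$. It is $t$-adically separated, and therefore finite over $A[[t]]$, and $t$ is injective on it. The natural map $L_n(M)\to\cL_n|_{U_n}$ is an isomorphism because it is one modulo $t$.
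\end{proof}

\section{Two ways to bound denominators}\label{sec:denominators}

In this section and the next, $R$ is a normal Noetherian domain and $\p$ is a prime of height at least two. We put
\[
A=R_\p,\qquad \m=\p A,\qquad T=\widehat A,\qquad B=A[[t]],\qquad E=T[[t]].
\]

A \emph{presentation} over $B$ is a pair of matrices $y=(\varphi,\psi)$,
\[
B^{b_2}\xrightarrow{\ \psi\ }B^{b_1}\xrightarrow{\ \varphi\ }B^{b_0},\qquad f(y):=\varphi\psi=0,
\]
whose reduction modulo $t$ is exact in the middle, with cokernel isomorphic to an ideal of finite colength. The homology sequence for multiplication by $t$ and Nakayama's lemma show that the complex itself is exact and that $M=\coker\varphi$ is a deformation. Every deformation has a presentation, and $L_n(M)$ depends only on $y$ modulo $t^n$. The same definitions apply over $E$.

We regard $y$ as a vector of $k$ entries and $f$ as a vector of $l$ quadratic forms. Then
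\[
f(y+\delta)=f(y)+\Lambda_y\delta+f(\delta),\qquad \Lambda_y(\varphi',\psi')=\varphi'\psi+\varphi\psi'.
\]
Triples of invertible matrices act by $g\cdot y=(g_0\varphi g_1^{-1},g_1\psi g_2^{-1})$, and we call $g\cdot y$ \emph{conjugate} to $y$. The derivative of this action is
\[
G_y(\gamma)=(\gamma_0\varphi-\varphi\gamma_1,\ \gamma_1\psi-\psi\gamma_2).
\]
Sending $(\varphi',\psi')$ to the class of the composite of $\varphi'$ with $B^{b_0}\to M$ gives an injection
\begin{equation}\label{eq:tangent}
\ker\Lambda_y/\im G_y\ \hookrightarrow\ \Ext^1(M,M).
\end{equation}
Indeed, if the class is zero, then $\varphi'=\gamma_0\varphi-\varphi\gamma_1$ for some $\gamma_0,\gamma_1$. Then $\varphi(\psi'-\gamma_1\psi)=0$, and exactness supplies $\gamma_2$. This argument applies to an exact complex of this shape over any ring.

The next lemma is a local form of \cite[Lemma~3.2]{Paran}, valid in every characteristic.

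\begin{lemma}[Descent from the completion]\label{lem:descent}
Every presentation over $E$ is conjugate to a presentation over $B$. Hence $A$ is obstructed if and only if $T$ is.
\end{lemma}
\begin{proof}
Write $y=\sum y_it^i$. The cokernel of the reduction $y_0$ is isomorphic to $JT$ for an ideal $J\subseteq A$ of finite colength. Over a local ring, two surjections onto a module from free modules of the same finite rank differ by an automorphism. Since completion preserves minimal resolutions, we may conjugate $y$ so that $y_0$ is defined over $A$ and presents $J$.

Suppose $y_0,\dots,y_{n-1}$ are defined over $A$, with $n\geq1$. The coefficient of $t^n$ in $f(y)=0$ is an equation $\Lambda_{y_0}y_n=e$ with $e\in A^l$. By faithful flatness it has a solution $y_n'\in A^k$, and $y_n-y_n'\in(\ker\Lambda_{y_0})\otimes_AT$. The module $\Ext^1_A(J,J)$ has finite length, so \eqref{eq:tangent} gives
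\[
(\ker\Lambda_{y_0})\otimes_AT=\ker\Lambda_{y_0}+(\im G_{y_0})\otimes_AT.
\]
Conjugation by a suitable triple $1+t^n\gamma$ therefore moves $y_n$ into $A^k$ without changing the earlier coefficients. These conjugations converge $t$-adically.
\end{proof}

Call a series \emph{convergent} if it belongs to the subring
\[
A\{t\}=\bigcup_{s\in R\setminus\p}R[[t/s]][1/s]\ \subseteq\ B.
\]
Rescaling $t$ to clear denominators is taken from \cite[Lemma~7.3 and Proposition~7.4]{Paran}, where $A$ is excellent.

\begin{lemma}[Rescaling]\label{lem:rescale}
Let $y$ be a presentation over $B$ of an essential deformation. Suppose that for every $n$ there is $z\in A\{t\}^k$ with $f(z)=0$ and $z\equiv y\pmod{t^n}$. Then $\p$ is obstructed in $R$.
\end{lemma}
\begin{proof}
For large $n$, the pair $z$ presents an essential deformation. Choose $s\in R\setminus\p$ such that $s\,z(st)$ has entries in $R[[t]]$. Let $M$ be the cokernel of its first matrix. Then $M\otimes B$ is obtained from the deformation presented by $z$ through the automorphism $t\mapsto st$ of $B$, so it is essential.
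\end{proof}

Our first method uses Elkik's theorem \cite[Th\'eor\`eme~2]{Elkik} in the following form. Let $(H,I)$ be a Noetherian henselian pair, let $f$ be a finite system of polynomials over $H$, and let $\Delta$ be an ideal of polynomials such that $V(f)$ is smooth over $H$ outside $V(\Delta)$. For every $h$ there are $N_0$ and $\rho$ with this property: if $N>N_0$, $f(y)\equiv0\pmod{I^N}$, and $I^h\subseteq\Delta(y)$, then $y$ is congruent modulo $I^{N-\rho}$ to a solution of $f=0$ in $H$.

\begin{proposition}[Deformations invertible off $V(\m)$]\label{prop:elkik}
If $A$ has an essential deformation that is invertible outside $V(\m B)$, then $\p$ is obstructed in $R$.
\end{proposition}
\begin{proof}
Let $H$ be the henselization of the pair $(A[t],(t))$. It is a Noetherian local ring with $t$-adic completion $B$ \cite[Tag~0AGV]{Stacks}. The ideal $tA\{t\}$ is the directed union of the ideals $(t/s)R[[t/s]]$ of complete rings. So $(A\{t\},(t))$ is henselian by the root criterion in \cite[Tag~09XI]{Stacks}, and $H\subseteq A\{t\}$.

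Let $y$ present the given deformation. Let $\Delta$ be the product of the ideal of $(b_0-1)$-minors of the generic matrix $\varphi$ and the ideal of $(b_1-b_0+1)$-minors of the generic matrix $\psi$. Outside $V(\Delta)$, a solution of $f=0$ consists of a subbundle $F\subseteq\cO^{b_1}$ of rank $b_1-b_0+1$, a surjection $\cO^{b_2}\to F$, and a locally split injection $\cO^{b_1}/F\to\cO^{b_0}$. This locus is open in a vector bundle over a Grassmannian, hence smooth. By hypothesis, $\m^hB\subseteq\Delta(y)$ for some $h$.

Fix $N>h$. The ring $H/\m^NH$ is the henselization of $(A/\m^N)[t]$ at $(\m,t)$. It is excellent, so it has the Artin approximation property \cite[Tag~07QY]{Stacks}. Apply this to $f=0$ together with equations, in additional unknowns, that express generators of $\m^h$ in terms of generators of $\Delta$. We obtain a solution in $H/\m^NH$ congruent to $y$ modulo $t^N$. Write it as the truncation of $y$ at order $N$ plus a multiple of $t^N$, and lift that multiple to $H$. This gives $y'\in H^k$ with
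\[
y'\equiv y\pmod{t^N},\qquad f(y')\equiv0\pmod{t^NH\cap\m^NH},\qquad \m^h\subseteq\Delta(y')+\m^NH.
\]
Put $I=t\m H$. Since $t$ is a nonzerodivisor on $H/\m^NH$, we have $t^NH\cap\m^NH=I^N$. Nakayama's lemma gives $I^h\subseteq\m^hH\subseteq\Delta(y')$. The pair $(H,I)$ is henselian because $I\subseteq tH$. For large $N$, Elkik's theorem yields a solution in $H$ congruent to $y$ modulo $t^{N-\rho}$. Now apply Lemma~\ref{lem:rescale}.
\end{proof}

The second method follows the proof of Eisenstein's theorem on the denominators of algebraic power series. It does not require the solution to be algebraic.

\begin{proposition}[Deformations in a complete family]\label{prop:eisenstein}
Let $y$ be a presentation over $B$ of an essential deformation. Suppose there are $\Phi\in E[[u_1,\dots,u_m]]^k$ and $h\geq0$ such that
\[
\Phi(0)=y,\qquad f(\Phi)=0,\qquad t^h\ker(\Lambda_y\colon E^k\to E^l)\subseteq\im\Phi'(0),
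\]
where $\Phi'$ is the Jacobian matrix. Then $\p$ is obstructed in $R$.
\end{proposition}
\begin{proof}
By the Artin--Rees lemma, there is $c\geq\max\{2,h+1\}$ such that $\im\Lambda_y\cap t^cE^l\subseteq t\im\Lambda_y$. Thus
\begin{equation}\label{eq:artin-rees}
\Lambda_y\delta\equiv0\pmod{t^c}\quad\Longrightarrow\quad\delta\in\ker\Lambda_y+tE^k.
\end{equation}
Fix $n_0\geq2c$. The elements of $(R[t]/t^c)^l$ that lie in $\Lambda_y((A[t]/t^c)^k)$ form a finite $R$-module. We can therefore choose $s\in R\setminus\p$ such that each of them equals $\Lambda_y\varepsilon$ with $s\varepsilon\in(R[t]/t^c)^k$. We also require $sy_i\in R^k$ for $i<n_0$. Put $\omega(i)=\max\{1,2(i-c)\}$.

We construct $z_i\in s^{-\omega(i)}R^k$, with $z_i=y_i$ for $i<n_0$, such that for every $n\geq n_0$
\begin{equation}\label{eq:induction}
z^{(n)}:=\sum_{i<n}z_it^i\equiv\Phi(u)\pmod{t^n}\quad\text{for some }u\in t^cE^m.
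\end{equation}
For $n=n_0$ take $u=0$. Suppose \eqref{eq:induction} holds for $n$. Write $\Phi(u)=z^{(n)}+t^n\varepsilon_0$ and $f(z^{(n)})=t^ne$ with $e\in A[t]^l$. Since $f(\Phi(u))=0$ and $z^{(n)}\equiv y\pmod{t^c}$, we have $e+\Lambda_y\varepsilon_0\equiv0\pmod{t^c}$. By faithful flatness, the congruence
\[
e+\Lambda_y\varepsilon\equiv0\pmod{t^c}
\]
has a solution $\varepsilon\in A[t]^k$.

The coefficients of $e$ modulo $t^c$ are sums of products of an entry of $z_i$ and an entry of $z_j$, where $i,j<n$ and $i+j\leq n+c-1$. For such indices,
\[
\omega(i)+\omega(j)\leq2(n-c)-1=\omega(n)-1,
\]
as one sees by considering whether none, one, or both of $i,j$ exceed $c$. By the choice of $s$, we may take $\varepsilon\in s^{-\omega(n)}R[t]^k$. Set $z_n=\varepsilon(0)$.

By \eqref{eq:artin-rees}, $\varepsilon-\varepsilon_0$ is congruent modulo $t$ to some $\delta\in\ker\Lambda_y$. Write $t^h\delta=\Phi'(0)v$. We have $\Phi'(u)\equiv\Phi'(0)\pmod{t^c}$, $c>h$, and $2(n-h)>n$. Hence
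\[
\Phi(u+t^{n-h}v)\equiv\Phi(u)+t^n\delta\equiv z^{(n+1)}\pmod{t^{n+1}}.
\]
Since $n-h\geq c$, this proves \eqref{eq:induction} for $n+1$.

The series $z=\sum z_it^i$ satisfies $f(z)=0$ and $z\equiv y\pmod{t^{n_0}}$. Its entries lie in $s^{-1}R[[t/s^2]]$. Lemma~\ref{lem:rescale} applies.
\end{proof}

\section{Curves in the completion}\label{sec:curves}

A \emph{curve} is a prime $Q\subset T$ with $\dim T/Q=1$. Since $\depth T\geq2$, every curve has $\depth T_Q\geq1$. We call $Q$ a \emph{pinch curve} if $\depth T_Q=1$ and $T_Q$ is not regular. We shall use Hartshorne's theorem that a local ring of depth at least two has connected punctured spectrum \cite{Hartshorne}.

We first show that Proposition~\ref{prop:elkik} suffices when there are no pinch curves. The following lemma is Boutot's version of the Ramanujam--Samuel theorem \cite[Chapter~III]{Boutot}. We include the short proof.

\begin{lemma}[Parafactoriality]\label{lem:parafactorial}
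If $(O,\n)$ is a complete Noetherian local ring of depth at least two, then every line bundle on the punctured spectrum of $O[[x]]$ is trivial.
\end{lemma}
\begin{proof}
This punctured spectrum is quasi-affine. It consists of the point $\eta=\n O[[x]]$ and the inverse image of $V=\Spec O\setminus\{\n\}$. Choose a section $\sigma$ of the bundle that does not vanish at $\eta$, and let $Z\subset\Spec O[[x]]$ be the schematic closure of its zero scheme. By Weierstrass preparation, $Z$ is finite over $O$ and is a closed subscheme of $\mathbb A^1_O$. The schemes $\mathbb A^1_O$ and $\Spec O[[x]]$ have the same completed local rings along $Z$. Thus $Z|_V$ is locally defined in $\mathbb A^1_V$ by one equation. That equation is nonzero on the fibers, so $Z|_V$ is flat over $V$, of constant degree because $V$ is connected. Consequently $Z|_V$ is defined by the characteristic polynomial $\chi$ of $x$, which is monic with coefficients in $\Gamma(V,\cO_V)=O$. The element $\chi$ is a nonzerodivisor and is a unit at $\eta$. Hence $\sigma/\chi$ trivializes the bundle.
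\end{proof}

\begin{proposition}[Completions without pinch curves]\label{prop:no-pinch}
If $T$ has no pinch curve, every reflexive deformation $N$ over $T$ is invertible outside $V(\m E)$.
\end{proposition}
\begin{proof}
Suppose $N$ is not invertible at a prime $P\notin V(\m E)$. By Lemma~\ref{lem:hull}, $\dim E/P=1$ and $N_P$ is invertible on the punctured spectrum of $E_P$. Since $P\not\subseteq\m E$, the prime $P$ contains a distinguished polynomial $g\in T[t]$. Thus $Q=P\cap T$ is a curve, and $E_P$ has the same completion as $T[t]_{P_0}$, where $P_0=P\cap T[t]$.

If $T_Q$ is regular, so is $E_P$, and the reflexive module $N_P$ is free. Otherwise $\depth T_Q\geq2$. Let $O$ be the completion of $(T[t]/(g))_{P_0}$, and let $\tau\in O$ be the image of $t$. The map $T_Q\to O$ is flat and local with Artinian closed fiber, so $\depth O\geq2$. The substitution $t\mapsto\tau+x$ defines a flat local map $\widehat{E_P}\to O[[x]]$, again with Artinian closed fiber. The module $N\otimes O[[x]]$ is reflexive and is invertible on the punctured spectrum, so it is free by Lemma~\ref{lem:parafactorial}. Hence $N_P$ is free in this case too, a contradiction.
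\end{proof}

Now fix a pinch curve $Q$. It contains a nonzerodivisor, so $S=\Hom_T(Q,T)$ is the submodule $(T:Q)$ of the total ring of fractions. If $SQ\not\subseteq Q$, then $QT_Q$ would be invertible and $T_Q$ would be regular. Hence $S=(Q:Q)$ is a finite $T$-algebra in which $Q$ is an ideal. Put
\[
D=T/Q,\qquad K=S/Q,\qquad C=S/T=K/D.
\]
The module $C=\Ext^1_T(D,T)$ is nonzero because $\depth T_Q=1$. Since $S$ is a dual module, $\depth_TS\geq2$, and so $H^0_\m(C)=0$. Thus $C$ and $K$ are torsion-free $D$-modules. For $\lambda\in S[[t]]$ define
\[
N_\lambda=\lambda E+QE\subseteq S[[t]].
\]
These modules are a version of the conductor construction in \cite[Proposition~3.4]{Paran}.

\begin{lemma}[Modules attached to a pinch curve]\label{lem:modules}
Let $\xi\in S\setminus T$, and choose $r\in\m T\setminus Q$ such that the image of $\xi$ in $C$ is not in $rC$. Let $\lambda$ be either $r+t\xi$ or $t+r^2+r^3\xi$. Then $N_\lambda$ is an essential deformation over $T$, and there is an exact sequence
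\begin{equation}\label{eq:cone}
0\longrightarrow Q[[t]]\xrightarrow{\ (\lambda,-1)\ }Q[[t]]\oplus E\xrightarrow{\ (1,\lambda)\ }N_\lambda\longrightarrow0.
\end{equation}
\end{lemma}
\begin{proof}
A suitable $r$ exists by Krull's intersection theorem. In both cases
\[
\lambda\equiv r^jv(1+t\eta)\pmod{t^2},\qquad v\in S^\times,\quad\eta\in S_r,
\]
where $\eta\equiv\pm\xi/r$ modulo $S+T_r$. In the second case, $v=1+r\xi$ and $\eta=r^{-2}-\xi/r+\xi^2/v$. Since $N_{\lambda/v}=v^{-1}N_\lambda$, we may divide by $v$ and assume $\lambda(0)=r^j$.

The element $r$ is a nonzerodivisor of $K$. This gives the exactness of \eqref{eq:cone} and of the analogous sequence for $J=r^jT+Q$. Hence $N_\lambda/tN_\lambda=J\subseteq S$, and $N_\lambda$ is a deformation. It also follows that $N_\lambda/t^2N_\lambda\subseteq S[t]/t^2$.

Suppose $L_2(N_\lambda)$ is trivial. Since $\depth S\geq2$, a generating section is an element of $S[t]/t^2$. Its constant term is a unit of $T$, so we may take it to be $1+t\sigma$. After inverting $r$, the bundle is also generated by $1+t\eta$. Thus $\eta\in\sigma+T_r$, and the image of $\xi/r$ in $C_r$ lies in $C$. This contradicts the choice of $r$.
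\end{proof}

Varying $\lambda$ by an element of $S$ deforms $N_\lambda$. The next lemma says that, up to $t$-torsion, these variations give all first-order deformations.

\begin{lemma}[First-order deformations]\label{lem:complete}
Suppose that $K$ is reduced. Suppose also that $2\notin Q$ or that $T_Q$ is not a one-dimensional domain. Then $\xi$ can be chosen so that, for $\lambda=t+r^2+r^3\xi$, the composite
\[
S[[t]]=\Hom_E(Q[[t]],Q[[t]])\longrightarrow\Hom_E(Q[[t]],N_\lambda)\longrightarrow\Ext^1_E(N_\lambda,N_\lambda)
\]
has cokernel killed by a power of $t$. The second arrow is the connecting map of \eqref{eq:cone}.
\end{lemma}
\begin{proof}
Put $O=T_Q$, $\n=QO$, and $\kappa=O/\n$. The algebra $K_Q$ is a product of fields and has dimension at least two over $\kappa$. If it is not a field, choose $\xi$ whose image in $K_Q$ is a nonzero $\kappa$-multiple of a nontrivial idempotent. If it is a field, choose any $\xi\in S\setminus T$. In both cases $1,\xi$ are independent over $\kappa$.

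We use repeatedly that a $T$-linear map $Q\to S$ is multiplication by an element of the total ring of fractions, and is therefore $S$-linear. The same holds after flat base change.

\emph{Step 1: a commutator.} Let $h\in\Hom_O(\n,\kappa)$, and define $\beta\colon\n\to K_Q$ by
\[
\beta(q)=\xi h(q)-h(\xi q).
\]
We claim that if $\beta$ lifts to an $O$-linear map $\n\to S_Q$, then $h=0$. The lift is multiplication by some $x$ with $x\n\subseteq S_Q$, and $\beta$ is $S_Q$-linear. Note that $\beta=0$ implies $h=0$, by the independence of $1,\xi$.

If $K_Q$ is a field of degree at least three, the image of $\beta$ is an ideal contained in $\kappa+\kappa\xi\neq K_Q$. So $\beta=0$.

If $K_Q$ is not a field, or is a separable quadratic extension, then $\xi^2=a\xi+b$ in $K_Q$ with $a,b\in\kappa$ and $a^2+4b\neq0$. Comparing coefficients of $\xi$ and $1$ in $\beta(\xi q)=\xi\beta(q)$ gives
\[
2h(\xi q)=a\,h(q),\qquad -a\,h(\xi q)=2b\,h(q).
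\]
Hence $(a^2+4b)h(q)=0$, and $h=0$.

In the remaining case $K_Q/\kappa$ is an inseparable quadratic extension. Then $2\in Q$, and $S_Q$ is local with maximal ideal $\n$. If $\beta\neq0$, then $x\n=S_Q$, so $S_Q$ is a discrete valuation ring and $O$ is a one-dimensional domain. The hypothesis excludes this, which proves the claim.

\emph{Step 2: reduction to a kernel.} By flat base change, we may work over $T[t]$ with $N=\lambda T[t]+Q[t]$. There are exact sequences analogous to \eqref{eq:cone}, and
\begin{equation}\label{eq:pullback}
0\longrightarrow Q[t]\longrightarrow N\longrightarrow D[t]\longrightarrow0.
\end{equation}
The latter is the pullback of $0\to Q[t]\to S[t]\to K[t]\to0$ along $\lambda\colon D[t]\to K[t]$.

The image of a map $Q[t]\to N$ is an ideal of $S[t]$. Its image in $K[t]$ is an ideal contained in $\lambda D[t]$. If this ideal contains $\lambda a$ with $a\in D[t]$, then $\xi a\in D[t]$, and so $a=0$ because $C$ is torsion-free. Hence $\Hom(Q[t],N)=S[t]$. By the long exact sequence of \eqref{eq:cone}, the cokernel in the statement is the base change of
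\[
\Omega=\ker\bigl(\lambda^*\colon\Ext^1(Q[t],N)\to\Ext^1(Q[t],N)\bigr),
\]
where $S[t]$ acts through the first argument and $\lambda^*$ denotes the action of $\lambda$. Since $\Ext^1(Q[t],N)=\Ext^2(D[t],N)$ is killed by $Q$, the module $\Omega$ is finite over $K[t]/(\lambda)=K$. On it $t$ acts as $-\theta$, where $\theta=r^2+r^3\xi$. If $\Omega_Q=0$, then $\Omega$ is killed by a power of $r$, and hence by a power of $t$. It remains to prove that $\Omega_Q=0$.

\emph{Step 3: vanishing at $Q$.} Put $Y=\Hom_O(\n,\kappa)$ and $X=\Ext^1_O(\n,\n)$. Let $\partial\colon\Hom_O(\n,K_Q)\to X$ be the connecting map of $0\to\n\to S_Q\to K_Q\to0$, extended $t$-linearly. From \eqref{eq:pullback} we get an exact sequence
\[
Y[t]\xrightarrow{\ d\ }X[t]\longrightarrow\Ext^1(Q[t],N)_Q\longrightarrow\Ext^1_O(\n,\kappa)[t],
\]
where $d(h)=\partial(\lambda h)$ and $\lambda h$ is the product in $K_Q[t]$. All the maps commute with $\lambda^*=t+\theta^*$. This operator is monic in $t$, so it is injective on the last term. An element of $\Omega_Q$ therefore comes from some $w\in X[t]$ with $\lambda^*w=d(h)$ and $h\in Y[t]$.

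Dividing $h$ by $\lambda^*$ and changing $w$ by an element of $\im d$, we may assume $h\in Y$. With $\beta$ as in Step~1,
\[
\lambda^*(w-\partial h)=\partial(\theta h-h\circ\theta)=r^3\,\partial\beta.
\]
The right side is constant in $t$, so both sides vanish. Thus $\beta$ lifts to $S_Q$, and Step~1 gives $h=0$. Hence $w=0$.
\end{proof}

\begin{proposition}[Pinch curve obstruction]\label{prop:pinch}
If $T$ has a pinch curve $Q$, then $A$ is obstructed. If in addition $2\notin Q$ or $T_Q$ is not a one-dimensional domain, then $\p$ is obstructed in $R$.
\end{proposition}
\begin{proof}
The first assertion follows from Lemmas~\ref{lem:modules} and~\ref{lem:descent}.

Suppose $K$ is not reduced. Choose $\xi\in S$ with nonzero nilpotent image in $K$. Then $\xi\notin T$, and we take $\lambda=r+t\xi$. Let $P\notin V(\m E)$. If $Q\not\subseteq P$, then $(N_\lambda)_P=E_P$. If $Q\subseteq P$, then $r\notin P$, so $\lambda$ is a unit of $S\otimes_TE_P$ and $(N_\lambda)_P=\lambda E_P$. Thus $N_\lambda$ is invertible outside $V(\m E)$. Descend it by Lemma~\ref{lem:descent} and apply Proposition~\ref{prop:elkik}.

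Suppose $K$ is reduced, and take $\lambda$ as in Lemma~\ref{lem:complete}. Choose an exact sequence
\[
F_2\xrightarrow{\ d_2\ }F_1\xrightarrow{\ d_1\ }F_0\xrightarrow{\ \iota\ }Q\longrightarrow0
\]
with $F_i$ finite free over $T$. Choose generators $\sigma_1,\dots,\sigma_e$ of $S$ over $T$, and lift multiplication by $\lambda$ and by each $\sigma_j$ to chain maps. Taking linear combinations gives lifts $\lambda_0(\mu),\lambda_1(\mu)$ of $\lambda+\sum\mu_j\sigma_j$, where the $\mu_j$ are variables. Put $y(\mu)=(\varphi,\psi)$ with
\[
\varphi=\begin{pmatrix}d_1&\lambda_0(\mu)\\0&-\iota\end{pmatrix},\qquad
\psi=\begin{pmatrix}d_2&\lambda_1(\mu)\\0&-d_1\end{pmatrix}.
\]
Then $f(y(\mu))=0$, and $y(0)$ is the mapping-cone presentation of $N_\lambda$ given by \eqref{eq:cone}. Under \eqref{eq:tangent}, the derivative $\partial y/\partial\mu_j$ maps, up to sign, to the image of $\sigma_j$ in Lemma~\ref{lem:complete}. So a power of $t$ carries $\ker\Lambda_{y(0)}$ into the span of $\im G_{y(0)}$ and these derivatives.

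By Lemma~\ref{lem:descent}, some conjugate $g\cdot y(0)$ is defined over $B$. The power series $\Phi(\gamma,\mu)=g\cdot(1+\gamma)\cdot y(\mu)$, in the $\mu_j$ and the entries of $\gamma$, satisfies the hypotheses of Proposition~\ref{prop:eisenstein}.
\end{proof}

In dimension at least three, the exceptional case can always be avoided.

\begin{lemma}[Choosing the curve]\label{lem:choose}
Suppose $\dim T\geq3$ and some curve $Q$ has $\depth T_Q=1$. Then $T$ has a pinch curve $Q'$ such that $T_{Q'}$ is not a one-dimensional domain.
\end{lemma}
\begin{proof}
Otherwise $T_{Q'}$ is a one-dimensional domain for every curve $Q'$ with $\depth T_{Q'}=1$. Let $\mathfrak a$ be the minimal prime contained in $Q$. Since $T$ is catenary, $\dim T/\mathfrak a=2$. Every curve $Q'\supset\mathfrak a$ has $\depth T_{Q'}\leq\htop(Q'/\mathfrak a)=1$, so $T_{Q'}$ is a domain. Thus $V(\mathfrak a)$ meets no other irreducible component in the punctured spectrum. By connectedness it is the only component, contrary to $\dim T\geq3$.
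\end{proof}

\section{The criterion in every dimension}\label{sec:criterion}

The next lemma is essentially Danilov's \cite[Lemma~7]{Danilov}.

\begin{lemma}[Witt vectors]\label{lem:witt}
Let $A$ be a Noetherian local ring of depth two. Every formal line bundle on its punctured spectrum $U$ is trivial if and only if $A$ satisfies $(\mathrm W)$.
\end{lemma}
\begin{proof}
The group of formal line bundles is $\varprojlim_nH^1(U,1+t\cO_U[t]/t^n)$. In residue characteristic zero, the exponential identifies it with a product of copies of $H^2_\m(A)\neq0$. In residue characteristic $\ell>0$, the Artin--Hasse exponential identifies it with a product of copies of $\varprojlim_NH_N$, where $H_N=H^1(U,W_N\cO_U)$. Let $Z_N$ be the image of $H_N$ in $H_1$. We use the exact sequences
\[
H_N\xrightarrow{\ V^j\ }H_{N+j}\longrightarrow H_j,
\]
where $V$ is the Verschiebung and $H_0=0$.

Suppose $Z_N=0$, and let $(w_j)\in\varprojlim H_j$. If $w_j=0$, then $w_{N+j}=V^jw'$ for some $w'\in H_N$. The image of $w'$ in $H_1$ is zero, so $w_{j+1}=0$. Thus the limit vanishes.

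Suppose instead that no $Z_N$ is zero. Multiplication by Teichm\"uller elements shows that the $Z_N$ are submodules of the Artinian module $H^2_\m(A)$. So they are constant for $N\geq N_0$, for some $N_0\geq1$. We claim that for $w\in H_{N_0+j}$ there is $w'\in H_{N_0+j+1}$ with the same image in $H_{j+1}$. Choose $w''\in H_{N_0+j+1}$ with the same image as $w$ in $H_1$. This suffices if $j=0$. If $j>0$, then $w$ differs from the truncation of $w''$ by $Vv$, with $v\in H_{N_0+j-1}$. Take $w'=w''+Vv'$, where $v'$ is given by induction. Iterating the claim lifts a nonzero element of $Z_{N_0}$ to $\varprojlim H_N$.
\end{proof}

\begin{proposition}[Local and global obstructions]\label{prop:local}
Let $R$ be a normal Noetherian domain, let $\p$ be a prime with $\depth R_\p=2$, and put $A=R_\p$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\htop\p=2$, then $A$ is obstructed if and only if it is not rational.
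\item If $\htop\p\geq3$, then $A$ is obstructed if and only if it fails $(\mathrm W)$.
\item Suppose that $\htop\p\geq3$, or $2\notin\p$, or $\widehat A$ is normal. If $A$ is obstructed, then $\p$ is obstructed in $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
We keep the notation $T$ and $E$.

(a) The ring $T$ is Cohen--Macaulay of dimension two. By Serre's criterion, it is normal exactly when it has no pinch curve. If it is not normal, $A$ is obstructed by Proposition~\ref{prop:pinch}.

Suppose $T$ is normal, with punctured spectrum $U$. By \cite{Lipman1978} there is a resolution $X\to\Spec T$. It is an isomorphism over $U$, the module $H^1(X,\cO_X)$ has finite length, and $H^2(X,\cO_X)=0$. Moreover, $H^1(X,\cO_X)\to H^1(U,\cO_U)$ is injective by the vanishing theorem \cite[Theorem~2.4]{Lipman1978}.

A nonzero class in $H^1(X,\cO_X)$ thus defines a line bundle on $X_2$ that is trivial on $X$ and nontrivial on $U_2$. It extends compatibly to all $X_n$ because $H^2(X,\cO_X)=0$. By Lemmas~\ref{lem:algebraize} and~\ref{lem:descent}, $A$ is obstructed.

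Now let $H^1(X,\cO_X)=0$, and let $N$ be a reflexive deformation over $T$. The scheme $X_E=X\times_T\Spec E$ is regular, since all its closed points lie on the regular Cartier divisor $X$ defined by $t=0$. By Proposition~\ref{prop:no-pinch}, $N$ is a line bundle on the open subscheme $\Spec E\setminus V(\m E)$ of $X_E$. It therefore extends to a line bundle on $X_E$. The restriction of this extension to $X_n$ is pulled back from $X$. So $L_n(N)$ is pulled back from $L_1(N)$ and is trivial. By Lemma~\ref{lem:hull}, $T$ is not obstructed, and neither is $A$.

(b) If $A$ is obstructed, it fails $(\mathrm W)$ by Lemma~\ref{lem:witt}. Conversely, suppose $A$ fails $(\mathrm W)$. If some curve $Q$ has $\depth T_Q=1$, then $A$ is obstructed by Lemma~\ref{lem:choose} and Proposition~\ref{prop:pinch}. Otherwise $H^1_{QT_Q}(T_Q)=0$ for every curve $Q$. By local duality, the Matlis dual of $H^2_\m(T)$ then vanishes at every curve. So $H^2_\m(A)$ has finite length. Lemma~\ref{lem:witt} gives a nontrivial formal line bundle, and Lemma~\ref{lem:algebraize}, applied to the punctured spectrum, realizes it by a deformation.

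(c) Suppose $T$ has no pinch curve, and choose a reflexive essential deformation $M$ over $A$. By Proposition~\ref{prop:no-pinch} and faithful flatness, $M$ is invertible outside $V(\m A[[t]])$. Proposition~\ref{prop:elkik} applies. If $T$ has a pinch curve, it is not normal, so $2\notin\p$ or $\htop\p\geq3$. In the first case Proposition~\ref{prop:pinch} applies directly. In the second it applies to the curve supplied by Lemma~\ref{lem:choose}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Local rings of depth at least three are not obstructed. By Proposition~\ref{prop:local}(a) and~(b), conditions (i) and (ii) therefore say that no $R_\p$ is obstructed. In that case no prime is obstructed in $R$, and $R$ has DCG by Proposition~\ref{prop:detect}.

Conversely, if $R$ has DCG, no prime is obstructed in $R$. By Proposition~\ref{prop:local}(c), $R_\p$ is not obstructed when $\htop\p\geq3$, or $2\notin\p$, or $\widehat{R_\p}$ is normal. Parts (a) and (b) give the stated conditions. For the last assertion, recall that an excellent normal local ring has normal completion.
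\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $2$ is a unit, and no local ring of $R$ satisfies $(\mathrm W)$. Since $R$ satisfies $(S_2)$, condition (ii) of Theorem~\ref{thm:general} becomes condition (ii) of Theorem~\ref{thm:main}.
\end{proof}

\begin{example}[Parameter ideals do not suffice]\label{ex:node}
Let $T=\mathbb Q[[x,y,z]]/(yz)$. Heitmann proved that a complete local ring of depth at least two, in which no nonzero integer is a zerodivisor, is the completion of a local UFD \cite{Heitmann}. Let $A$ be such a UFD with $\widehat A=T$. It is two-dimensional and contains $\mathbb Q$. Since $T$ is not normal, $A[[t]]$ is not a UFD by Theorem~\ref{thm:main}. This also follows from \cite[Proposition~3.4]{Paran}, applied to
\[
T\subset S=\mathbb Q[[x,y]]\times\mathbb Q[[x,z]].
\]

Nevertheless, $\overline{q^2}\subseteq q$ for every parameter ideal $q=(u,v)$ of $T$, and hence for every parameter ideal of $A$. To see this, consider the $T$-linear surjection
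\[
\delta\colon S\to T/(y,z)=\mathbb Q[[x]],\qquad\delta(f,g)=f(x,0)-g(x,0),
\]
whose kernel is $T$. After changing generators, we may assume that $v\in(y,z)$. Then $u$ has nonzero image in $\mathbb Q[[x]]$.

Let $a\in\overline{q^2}$. In a two-dimensional regular local ring one has $\overline{I^2}=I\overline I$ \cite[Corollary~5.4]{LipmanTeissier}. Applying this to both factors of $S$, write $a=ub+vc$ with $b,c\in\overline{qS}$. Then $0=\delta(a)=u\delta(b)$, so $b\in T$. Ideals of $\mathbb Q[[x]]$ are integrally closed, so $\delta(c)\in u\mathbb Q[[x]]$. Thus $c=c'+uc''$ with $c'\in T$ and $c''\in S$. Since $vc''\in T$, we get $a=u(b+vc'')+vc'\in q$.
\end{example}

\subsection{Relation with earlier results}

\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textbf{Excellent rings.} For excellent $\mathbb Q$-algebras, Theorem~\ref{thm:main} is a form of Danilov's criterion \cite[Theorem~2]{Danilov}. Condition $(\mathrm W)$ comes from his Proposition~5 and Lemma~7. Paran obtained Theorem~\ref{thm:general} for excellent UFDs of dimension at most three, and proved that the UFD property of $R[[t]]$ passes to $R_\p[[t]]$ when $R_\p$ is excellent \cite[Theorem~7.1 and Proposition~7.4]{Paran}.

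\item \textbf{The depth condition.} For $\mathbb Q$-UFDs, the necessity of (ii) in Theorem~\ref{thm:main} was known at maximal ideals, and at all primes under additional hypotheses such as $(S_2)$ for the completions \cite[Theorems~1.3 and~6.3, Corollary~6.4]{Paran}. Corollary~\ref{cor:localization} proves the implication (LG) that is assumed in \cite[Proposition~6.2]{Paran}.

\item \textbf{The surface condition.} By \cite[Proposition~2.1]{Paran}, the containments $\overline{q^2}\subseteq q$ characterize pseudo-rationality in dimension two. For rings with normal completion, pseudo-rationality is the same as rationality \cite{Lipman1978}. So (i) amounts to these containments together with normality of $\widehat{R_\p}$.

The last assertion of that proposition, for which \cite{Lipman1975} is cited, is that a two-dimensional pseudo-rational local UFD $A$ always has $A[[t]]$ a UFD. Example~\ref{ex:node} shows that normality of $\widehat A$ must be added there, and hence in the sufficiency part of \cite[Theorem~1.1]{Paran}. Theorem~\ref{thm:counter} shows that \cite[Corollary~2.3]{Paran}, which rests on the same assertion, fails in characteristic two.

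\item \textbf{Several variables.} Tran, D.~V.~Nguyen, Q.~X.~Nguyen, Vo and T.~M.~Nguyen proved that if $R$ is Noetherian and $R[[t]]$ is a UFD, then so is $R[[t_1,\dots,t_n]]$ for every $n$ \cite{TranEtAl}. For UFDs, our criteria therefore apply to any positive number of variables.
\end{enumerate}

\section{A counterexample in characteristic two}\label{sec:two}

We construct a ring for which $\widehat{R_\p}$ has a pinch curve of the type excluded in Lemma~\ref{lem:complete}, and arrange that this curve is given by a divergent series. The ring is modeled on Nagata's examples \cite[Appendix~A1, Examples~3 and~6]{Nagata}. The use of inseparability to force divergence is familiar from the failure of Artin approximation over incomplete valued fields; compare \cite{Andre}.

Let $k=\mathbb F_2(c_i,d_i,e_i:i\geq1)$ be a rational function field. For a finite set $I$ of these variables, put $k_I=k^2(I)$. Define
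\[
P=k[[\pi,x,y]],\qquad P_0=\bigcup_Ik_I[[\pi,x,y]],\qquad D=\bigcup_Ik_I[[\pi]].
\]
The rings $P_0$ and $D$ are regular local rings with completions $P$ and $k[[\pi]]$, respectively \cite[Appendix~A1, (E3.1)]{Nagata}. They contain the squares of all elements of these completions. Let $F$ be the fraction field of $D$. Put
\[
w=\sum_{j\geq1}c_j\pi^j,\qquad w_i=\pi^{-i^2}\sum_{j\geq i^2}c_j\pi^j,
\]
\[
z=wy+\sum_{i\geq1}(w_i+d_i)x^i+\sum_{i\geq1}e_iy^i\in(x,y)P.
\]
Neither $w$ nor $z$ has all its coefficients in one field $k_I$. By faithful flatness of completion, $w\notin F$ and $z$ is not in the fraction field of $P_0$. Set
\[
R=P_0[z]\simeq P_0[Z]/(Z^2-z^2),\qquad\p=(x,y,z)R.
\]
Then $R$ is a three-dimensional Cohen--Macaulay local domain. Since $z^2\in(x,y)P_0$, we have $R/\p=D$, $\htop\p=2$, and $V(\p)=V(x,y)$.

As before, put $A=R_\p$, $\m=\p A$, $T=\widehat A$, and $E=T[[t]]$. The completion of $(P_0)_{(x,y)}$ is $F[[x,y]]$, since $P_0/(x,y)^n=D[x,y]/(x,y)^n$. Because $w_i-\pi^{-i^2}w\in F$, we can write
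\[
z=w(y+b)+g,\qquad b=\sum_{i\geq1}\pi^{-i^2}x^i,\qquad g\in(x,y)F[[x,y]].
\]
With $y'=y+b$ and $F'=F(w)$, this gives
\begin{equation}\label{eq:T-two}
T=F[[x,y']][wy']=F[[x]]+y'F'[[x,y']].
\end{equation}
The ideal $Q=y'F'[[x,y']]$ is a pinch curve of $T$. Outside $V(Q)$, the ring $E$ agrees with the regular ring $E'=F'[[x,y',t]]$.

\begin{lemma}[Line bundles off $V(\m)$]\label{lem:pic}
The scheme $W=\Spec E\setminus V(\m E)$ has trivial Picard group.
\end{lemma}
\begin{proof}
By \eqref{eq:T-two}, $E$ is the fiber product of $E'$ and $F[[x,t]]$ over $F'[[x,t]]$. The inverse image of $W$ in $\Spec E'$ has trivial Picard group and unit group $E'^\times$. The subscheme $W\cap V(Q)=\Spec F[[x,t]][1/x]$ also has trivial Picard group. The Mayer--Vietoris sequence for units gives
\[
\Pic W\simeq F'[[x,t]][1/x]^\times\big/\bigl(F'[[x,t]]^\times\cdot F[[x,t]][1/x]^\times\bigr).
\]
Every unit of $F'[[x,t]][1/x]$ is a power of $x$ times a unit of $F'[[x,t]]$, so this group is trivial.
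\end{proof}

\begin{lemma}[The coefficient ring]\label{lem:ufd}
The ring $R$ is regular outside $V(\p)$ and is a UFD.
\end{lemma}
\begin{proof}
The ring $R$ is the directed union of the rings $R_I=k_I[[\pi,x,y]][Z]/(Z^2-z^2)$. The field $k_I$ is a rational function field in the variables of $I$ and the squares of the others. Choose $i$ with $d_i,e_i\notin I$. The derivations $\partial/\partial(d_i^2)$ and $\partial/\partial(e_i^2)$ of $k_I$ extend coefficientwise to $k_I[[\pi,x,y]][Z]$. They send $Z^2-z^2$ to $x^{2i}$ and $y^{2i}$. Thus $R_I$ is regular outside $V(x,y)$. A Noetherian local ring that is a filtered colimit of regular local rings along local maps is regular. Hence $R$ is regular outside $V(\p)$, and it is normal by Serre's criterion.

The projection from $W$ to the punctured spectrum of $T$ has the section $t=0$. So the latter has trivial Picard group by Lemma~\ref{lem:pic}. A rank-one reflexive $A$-module is invertible on the punctured spectrum of $A$. It therefore becomes free over $T$, and is free. Thus $A$ is a UFD.

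It follows that every rank-one reflexive $R$-module is invertible on the punctured spectrum of $R$. Now $\widehat R=P[Z]/(Z-z)^2\simeq P[\epsilon]/(\epsilon^2)$. Since $P$ is regular of dimension three, the punctured spectrum of $\widehat R$ has trivial Picard group. So the module becomes free over $\widehat R$, and is free.
\end{proof}

For the last step we use convergent power series over the complete valued field $\widehat F=k((\pi))$. Let $\cO_3\subset\widehat F[[x,y,t]]$ and $\cO_1\subset\widehat F[[x]]$ be the subrings of series that converge near the origin. They are Noetherian local rings with the indicated completions, and $\cO_1$ is a discrete valuation ring. By the Weierstrass finiteness theorem, a quotient of $\cO_3$ that is Artinian modulo $x$ is finite over $\cO_1$ \cite[Chapters~I--II]{GrauertRemmert}. Note that $P_0[[t]]\subseteq k[[\pi]][[x,y,t]]\subseteq\cO_3$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
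The ring $R$ is a UFD by Lemma~\ref{lem:ufd}. Since $T$ has a pinch curve, $A$ is obstructed by Proposition~\ref{prop:pinch}. By Proposition~\ref{prop:detect}, $A[[t]]$ is not a UFD.

It remains to show that no prime is obstructed in $R$. The maximal ideal has depth three, and the other primes different from $\p$ have regular, hence unobstructed, local rings. So let $M$ be a finite $R[[t]]$-module such that $M\otimes A[[t]]$ is a deformation. We may replace $M$ by $M^{**}$. Put $N=M\otimes E$. It suffices to prove that $N$ is invertible on $W$. Indeed, $N$ is then trivial on $W$ by Lemma~\ref{lem:pic}, so every $L_n(N)$ is trivial.

Let $\mathfrak f\subseteq R[[t]]$ be the first Fitting ideal of $M$. Then $V(\mathfrak fE)$ is the locus where $N$ is not invertible. It has dimension at most one by Lemma~\ref{lem:hull}. It lies in $V(QE)$, because $E$ is regular elsewhere and $N$ is reflexive. Suppose that it meets $W$. Then, in $E/\mathfrak fE$, the element $y+b$ is nilpotent and $x$ is not.

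The squares of generators of $\mathfrak f$ lie in $P_0[[t]]$, where they generate an ideal $\mathfrak g$. The finite map $\Spec E\to\Spec F[[x,y,t]]$ is a homeomorphism, and $F[[x,y,t]]\to\widehat F[[x,y,t]]$ is flat and local with closed fiber a field. Hence $\widehat F[[x,y,t]]/\mathfrak g$ is one-dimensional, and in it $y+b$ is nilpotent and $x$ is not. This ring is the completion of $\cO_3/\mathfrak g\cO_3$.

Let $\mathcal B$ be the quotient of $\cO_3/\mathfrak g\cO_3$ by a minimal prime not containing $x$. It is a one-dimensional local domain, so it is finite and free over $\cO_1$, say of rank $n$. The characteristic polynomial $\chi(Y)$ of $y$ on $\mathcal B$ has coefficients in $\cO_1$. Since $y+b$ is nilpotent in $\widehat{\mathcal B}=\mathcal B\otimes_{\cO_1}\widehat F[[x]]$, we have $\chi(Y)=(Y+b)^n$. Write $n=2^jn'$ with $n'$ odd. The coefficient of $Y^{n-2^j}$ in $\chi$ is
\[
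b^{2^j}=\sum_{i\geq1}\pi^{-2^ji^2}x^{2^ji},
\]
which has radius of convergence zero. This contradiction shows that $N$ is invertible on $W$.

By Proposition~\ref{prop:detect}, the UFD $R$ has DCG. Hence $R[[t]]$ is a UFD.
\end{proof}

\end{document}
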